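\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bi}{\bar\imath}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}
\title{Stresses and smoothability of tropical space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the problem of lifting a locally embedded tropical curve in $\R^3$, of arbitrary genus and valence, to an algebraic curve of the same genus. We prove that a degenerate algebraic curve of the given type always exists after the weights are multiplied by a suitable constant. It can be chosen so that its obstruction space is dual to the space of deformations of the tropical curve with fixed ends. In particular, every rigid tropical space curve lifts after such a rescaling, however superabundant it is. For a class of non-rigid curves we obtain a well-spacedness condition in every genus. We also construct a smoothable tropical curve which cannot be deformed into a 3-valent one, answering a question of Nishinou.
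\end{abstract}
\maketitle

\section{Introduction}
A degenerating family of curves in a toric variety determines a balanced graph in $\R^n$, called a tropical curve. Since the work of Mikhalkin \cite{M} and Nishinou--Siebert \cite{NS}, a basic problem has been to decide which tropical curves are \emph{smoothable}, that is, come from algebraic curves of the same genus. Regular tropical curves, whose loops impose independent conditions on the edge lengths, are always smoothable \cite{CFPU, N1, N2, T}. The remaining curves, which we call superabundant, are well understood in genus one \cite{CK, N1, N2, RSW, S}. In higher genus, there are necessary conditions \cite{Ka}, a closedness theorem \cite{R} and a criterion for chains of loops \cite{JR}. There are also kinds of superabundancy which have no counterpart in genus one \cite{Ko}.

Nishinou \cite{N2} pointed out that the problem contains two separate difficulties.
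\begin{enumerate}
\item[(a)] One needs a nodal curve of the given type in a degenerate toric variety. It is called a \emph{pre-log curve}, and it may not exist.
\item[(b)] The pre-log curve has to be smoothed, and this may be obstructed.
\end{enumerate}
Vertices of valence at least four affect both, because the corresponding rational components have moduli. In genus one, he reduced (a) to a count of lattice points and showed that such vertices can remove the obstruction in (b).

In this paper we treat curves of every genus and valence in $\R^3$. We assume throughout that no two edges leave a vertex in the same direction, which holds for all embedded curves. We write $k\Gamma$ for the tropical curve $\Gamma$ with all its weights multiplied by $k$. It has the same image and the same genus as $\Gamma$.

A \emph{flex} of $\Gamma$ is a parallel displacement of the edges which keeps each unbounded edge on its own line. A vertex whose edges lie in a plane is allowed to open up within a plane, and the other vertices stay intact (see Definition \ref{def:flex}). Our first result solves (a) up to rescaling, with no further hypothesis.

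\begin{thm}\label{thm:1}
Let $\Gamma$ be a tropical curve in $\R^3$. For every sufficiently large even integer $k$, there is a pre-log curve of type $k\Gamma$ whose dual obstruction space is the complexification of the space of flexes of $\Gamma$.
\end{thm}

We call $\Gamma$ \emph{rigid} if it has no nonzero flex.

\begin{thm}\label{thm:2}
Let $\Gamma$ be a rigid tropical curve in $\R^3$. Then $k\Gamma$ is smoothable for all sufficiently large $k$. If every vertex is 3-valent, or is 4-valent with edges spanning $\R^3$, then $k\Gamma$ is smoothable for every multiple $k$ of $6$.
\end{thm}

A rigid 3-valent curve is regular, so the content of this theorem lies at the higher valent vertices. When these are present, a rigid curve can be arbitrarily far from regular. For instance, the theorem applies to any connected simple graph of minimal valence at least three, drawn in general position with general weights and balanced by one unbounded edge at each vertex (Corollary \ref{cor:graphs}). The rescaling cannot be omitted, and the statement is false in $\R^4$ (Remark \ref{rem:sharp}).

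When $\Gamma$ has flexes, the edge lengths matter. We call $\Gamma$ \emph{skew} if no flex opens a vertex and no edge whose length varies under the flexes has a planar neighborhood. The curves obtained by flexing $\Gamma$ then form a polyhedron $Q$. When $Q$ is bounded, its \emph{center} is the curve whose shortest edge is as long as possible, whose second shortest edge is then as long as possible, and so on. We call $\Gamma$ \emph{well-spaced} if, for every nonzero flex, the minimum of the lengths that it changes is attained at least twice. See Section \ref{sec:ws} for the precise definitions.

\begin{thm}\label{thm:3}
Let $\Gamma$ be a skew tropical curve in $\R^3$.
\begin{enumerate}
\item Suppose that $Q$ is bounded and $\Gamma$ is its center. Then $k\Gamma$ is smoothable for all sufficiently large even $k$, and for all even $k$ if $\Gamma$ is 3-valent.
\item Suppose that $\Gamma$ is 3-valent. If some $k\Gamma$ is smoothable, then $\Gamma$ is well-spaced. Conversely, if $\Gamma$ is an isolated well-spaced point of $Q$, then $2\Gamma$ is smoothable.
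\end{enumerate}
\end{thm}

Thus every bounded skew 3-valent combinatorial type is realized after doubling its weights. If $Q$ has finitely many well-spaced points, (2) is a necessary and sufficient condition. We do not obtain a criterion for all curves: flexible curves which are not skew are covered only by Theorem \ref{thm:1}.

Finally, Nishinou asked in \cite[Section 5.1]{N2} whether a smoothable tropical curve can fail to deform into a 3-valent curve without contracted edges. This does not happen in genus one \cite{N1}.

\begin{thm}\label{thm:4}
There is a smoothable embedded tropical curve of genus two in $\R^3$, with all weights one, which is not a limit of 3-valent tropical curves of genus two without contracted edges.
\end{thm}

The main point is in Section \ref{sec:prelog}. Every linear dependence among the loop conditions, which we call a stress, gives a monomial equation in the cross-ratios at the vertices. One has to show that these equations are independent. We identify the rational curve at a vertex with the sphere of directions in $\R^3$, and put each special point in the direction of its own edge. At this configuration, an obstruction class has nonnegative norm at every vertex for a certain Hermitian form (Lemma \ref{lem:key}). On the other hand, the contributions of the two ends of each edge cancel. So all these norms vanish, and this forces the class to be a flex. In Section \ref{sec:eq} we write exact equations for the smoothing. We solve them for rigid curves in Section \ref{sec:rigid} and for skew curves in Section \ref{sec:ws}.

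Several ideas come from earlier work. Hicks \cite{Hi} related rigidity to realizability in dimension three. He proved that rigid tropical curves with a pair of pants decomposition in a tropical abelian threefold have unobstructed Lagrangian lifts, which gives their realizability under a mirror symmetry hypothesis. The passage from a closed polygon in $\R^3$ to points on $\PP^1$ is that of Kapovich--Millson \cite{KM}. The combination of cancellation and positivity is modelled on the theory of positively oriented ideal triangulations \cite{Ch, NZ}; hyperbolic geometry also appears at 4-valent tropical vertices in \cite{Ha}. The products in Section \ref{sec:eq} are a form of the classical Schottky products \cite{GP, I, MD}. The center of $Q$ is defined in the same way as the nucleolus \cite{Sc}, and our use of it follows the construction of positive critical points by Judd--Rietsch \cite{JuR}.

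\section{Preliminary}
\subsection{Tropical curves}
Let $\Gamma$ be a connected finite graph with unbounded edges, all of whose vertices have valence at least three. We write $E$ for the set of bounded edges and $g$ for the first Betti number. Flags, that is, pairs of a vertex and an adjacent edge, are denoted by $i,j$. If $i$ lies on a bounded edge, $\bi$ is the other flag on that edge.

\begin{defn}
A \emph{tropical curve} in $\R^3$ is such a graph together with vectors $u_i\in\Z^3\setminus\{0\}$, lengths $\ell_e\in\Q_{>0}$ for $e\in E$, and positions $h(v)\in\Q^3$ of the vertices, satisfying the following conditions.
\begin{enumerate}
\item If $i=(v,e)$ and $\bi=(v',e)$, then $u_{\bi}=-u_i$ and $h(v')-h(v)=\ell_eu_i$.
\item The vectors $u_i$ at each vertex have sum zero.
\item No two of the vectors at a vertex are positive multiples of each other.
\end{enumerate}
A vertex is \emph{planar} if its vectors do not span $\R^3$. The curve $k\Gamma$ has vectors $ku_i$ and lengths $\ell_e/k$.
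\end{defn}

The weight of an edge is the divisibility of $u_i$. By (3), the vectors at any vertex span at least a plane.

Let $K$ be the completion of the algebraic closure of $\C((t))$, and let $R$ be its valuation ring. We use the valuation theoretic form of smoothability, see \cite{BPR, CFPU}.

\begin{defn}
The curve $\Gamma$ is \emph{smoothable} if there are a smooth projective marked curve $C$ of genus $g$ over $K$, whose skeleton is the metric graph $\Gamma$, and a morphism $x$ from the complement of the marked points to $\mathbb G_m^3$, such that $\val x$ restricts to the given map $\Gamma\to\R^3$.
\end{defn}

\subsection{Stresses and flexes}
Let $M$ be the dual lattice of $\Z^3$ and put $\cZ=H_1(\Gamma,M)$, a lattice of rank $3g$. An element $\sigma\in\cZ$ is a family of covectors $\sigma_i\in M$ which satisfy $\sigma_{\bi}=-\sigma_i$, vanish on the unbounded edges, and have sum zero at each vertex. For $e\in E$ put
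\[
w_e(\sigma)=\sigma_i(u_i),
\]
where $i$ is either flag of $e$. Suppose that $\varphi$ is an $\R^3$-valued function on the vertices with $\varphi(v')-\varphi(v)=\tau_eu_i$ along each bounded edge. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{e\in E}\tau_ew_e(\sigma)=0\qquad(\sigma\in\cZ).
\end{equation}
In particular, this holds for $\tau=\ell$.

For two flags $i,j$ put
\[
m_{ij}=m_{ij}(\sigma)=\sigma_i(u_j)+\sigma_j(u_i).
\]

\begin{defn}
A \emph{stress} is an element $\sigma\in\cZ$ with $w_e(\sigma)=0$ for all $e$. We write $\cS$ for the lattice of stresses. We write $\cS_0\subset\cS$ for the sublattice on which $m_{ij}=0$ whenever $i$ and $j$ are at the same vertex.
\end{defn}

Both sublattices are saturated in $\cZ$, and $\Gamma$ is regular exactly when $\cS=0$. For a stress and a flag $i$, summing over the other flags at the same vertex gives
\begin{equation}\label{eq:rows}
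\sum_{j\ne i}m_{ij}=0.
\end{equation}
So $m_{ij}=0$ at a 3-valent vertex, and $\cS=\cS_0$ if $\Gamma$ is 3-valent.

\begin{defn}\label{def:flex}
A \emph{flex} is a family of vectors $d_i\in\R^3/\R u_i$ which satisfy $d_{\bi}=d_i$, vanish on the unbounded edges, and satisfy at each vertex
\[
\sum_iu_i\wedge d_i=0,\qquad \det(u_i,u_j,d_j-d_i)=0\quad\text{for all }i,j.
\]
\end{defn}

We think of $d_i$ as a translation of the line containing the edge. The last condition says that the lines through a vertex remain pairwise coplanar.

\begin{lem}\label{lem:flex}
The formula $\sigma_i=\det(u_i,d_i,\cdot\,)$ identifies the space of flexes with $\cS_0\otimes\R$. If $v$ is 3-valent or not planar, the conditions at $v$ in Definition \ref{def:flex} hold if and only if all the $d_i$ at $v$ are represented by one vector $d_v\in\R^3$.
\end{lem}
\begin{proof}
The formula identifies $\R^3/\R u_i$ with the annihilator of $u_i$. It turns the first condition into $\sum\sigma_i=0$, and it gives
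\begin{equation}\label{eq:m}
m_{ij}=\det(u_i,u_j,d_j-d_i).
\end{equation}
This proves the first claim.

A common vector $d_v$ clearly satisfies the conditions. Conversely, if $v$ is not planar, the relations $\sigma_i(u_j)=-\sigma_j(u_i)$ show that $u_i\mapsto\sigma_i$ extends to an antisymmetric linear map. Such a map has the form $u\mapsto\det(u,d_v,\cdot\,)$. If $v$ is 3-valent, the lines $d_1+\R u_1$ and $d_2+\R u_2$ are coplanar and not parallel, so they meet at a point $d_v$. The first condition then gives $u_3\wedge(d_3-d_v)=0$.
\end{proof}

\section{Existence of pre-log curves}\label{sec:prelog}
\subsection{Equations for pre-log curves}
Take a copy $\PP^1_v$ of the projective line, with affine coordinate $z$, for each vertex $v$. A \emph{configuration} $p$ assigns distinct finite points $p_i\in\PP^1_v$ to the flags at each $v$. For $u\in\Z^3$ we write $z^u$ for the corresponding one parameter subgroup of $\mathbb G_m^3$.

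In coordinates, a \emph{pre-log curve of type} $\Gamma$ in the sense of \cite{N2, NS} is a complex configuration together with maps
\[
c_v\prod_{i\text{ at }v}(z-p_i)^{u_i},\qquad c_v\in(\C^*)^3,
\]
whose values at $p_i$ and $p_{\bi}$ agree in the quotient of $(\C^*)^3$ by the subgroup $z^{u_i}$. For $\sigma\in\cZ$ and $y\in(\C^*)^E$ define
\[
\Theta_\sigma(p)=\prod_v\ \prod_{i\ne j\text{ at }v}(p_i-p_j)^{\sigma_i(u_j)},
\qquad
\Psi_\sigma(p,y)=\Theta_\sigma(p)\prod_ey_e^{w_e(\sigma)}.
\]
Up to sign, $\Theta_\sigma$ is the product of the factors $(p_i-p_j)^{m_{ij}}$ over unordered pairs. For $\sigma\in\cS$ it is therefore independent of the coordinates on the lines $\PP^1_v$, by \eqref{eq:rows}. For $\sigma\in\cS_0$ it is a constant equal to $\pm1$. We extend $d\log\Theta_\sigma$ and $d\log\Psi_\sigma$ linearly to complex $\sigma$.

The following is the description of \cite[Section 4]{N2} in our notation.

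\begin{lem}\label{lem:prelog}
A configuration $p$ underlies a pre-log curve of type $k\Gamma$ if and only if $\Theta_\sigma(p)^k=1$ for all $\sigma\in\cS$. The dual obstruction space of this curve is
\[
H_p=\{\sigma\in\cS\otimes\C\mid d\log\Theta_\sigma=0\text{ at }p\}.
\]
\end{lem}
\begin{proof}
Replacing $\Gamma$ by $k\Gamma$ replaces $\Theta_\sigma$ by $\Theta_\sigma^k$, so let $k=1$. Put $\kappa_i=\prod_{j\ne i}(p_i-p_j)^{u_j}$. The condition at an edge $e$ is that $c_v\kappa_iy_e^{u_i}=c_{v'}\kappa_{\bi}$ for some $y_e\in\C^*$. For given $y$, the constants $c_v$ exist if and only if $\Psi_\sigma(p,y)=1$ for all $\sigma\in\cZ$. Since $\C^*$ is divisible, the characters $\sigma\mapsto\prod y_e^{w_e(\sigma)}$ are exactly those trivial on $\cS$. This proves the first claim.

The dual obstruction space consists of the $M\otimes\C$-valued sections of the dualizing sheaf which annihilate the logarithmic derivative of the map. Taking residues, these are the $\sigma\in\cZ\otimes\C$ such that
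\[
\sum_{i,j\text{ at }v}\frac{\sigma_i(u_j)}{(z-p_i)(z-p_j)}=0
\]
on each component. The double poles vanish if and only if $\sigma\in\cS\otimes\C$. The residue at $p_i$ is $\sum_{j\ne i}m_{ij}/(p_i-p_j)=\partial\log\Theta_\sigma/\partial p_i$.
\end{proof}

The space $H_p$ is defined for every configuration and contains $\cS_0\otimes\C$. We call $p$ \emph{nondegenerate} if $H_p=\cS_0\otimes\C$. This is a Zariski open condition.

\subsection{Positivity at a vertex}
Let $\sigma\in\cS\otimes\C$. Since $\sigma_i$ and $\bar\sigma_i$ annihilate $u_i$, there is a real number $\nu_i$ with
\[
\sigma_i\wedge\bar\sigma_i=\sqrt{-1}\,\nu_i\det(u_i,\cdot\,,\cdot\,).
\]
We have $\nu_{\bi}=-\nu_i$, and $\nu_i=0$ on unbounded edges. Hence
\begin{equation}\label{eq:cancel}
\sum_v\sum_{i\text{ at }v}\nu_i=0.
\end{equation}

Fix a vertex $v$ and choose any positively oriented linear coordinates $x_1,x_2,x_3$ on $\R^3$. They identify $\R^3$ with the space of traceless Hermitian matrices
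\[
X=\begin{pmatrix}x_3&x_1-\sqrt{-1}\,x_2\\ x_1+\sqrt{-1}\,x_2&-x_3\end{pmatrix}.
\]
For each flag $i$ at $v$ we can write
\[
u_i=\xi_i\xi_i^*-\tfrac12|\xi_i|^2I
\]
with a nonzero column vector $\xi_i\in\C^2$. Put $p_i=[\xi_i]\in\PP^1$. Under the usual identification of $\PP^1$ with the unit sphere, $p_i$ is the direction of $u_i$, so these points are distinct. We do this at every vertex, with coordinates which may depend on the vertex, and choose affine coordinates in which all $p_i$ are finite. We call the result a \emph{radial configuration}.

\begin{lem}\label{lem:key}
Let $p$ be a radial configuration and let $\sigma\in H_p$. Then $\sum_{i\text{ at }v}\nu_i\ge0$ at every vertex $v$. If equality holds, then $m_{ij}=0$ for all $i,j$ at $v$.
\end{lem}
\begin{proof}
All flags in this proof are at $v$. The balancing condition says that
\begin{equation}\label{eq:frame}
\sum_i\xi_i\xi_i^*=\rho I,\qquad\rho=\tfrac12\sum_i|\xi_i|^2>0.
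\end{equation}
If $\xi_i=(\xi',\xi'')^T$, put $\eta_i=(-\bar\xi'',\bar\xi')^T$. This vector is orthogonal to $\xi_i$ and has the same norm. Put
\[
a_{ij}=\det(\xi_i,\xi_j),\qquad b_{ij}=\xi_i^*\xi_j.
\]
Then $a_{ij}\ne0$ for $i\ne j$, and
\[
\eta_i^*\xi_j=a_{ij},\qquad\det(\eta_i,\xi_j)=-b_{ij},\qquad\eta_j^*\eta_i=b_{ij}.
\]
We regard a complex covector as a traceless matrix through the trace pairing. Since $\sigma_i(u_i)=0$, we have
\[
\sigma_i=\alpha_i\xi_i\eta_i^*+\beta_i\eta_i\xi_i^*
\]
for some $\alpha_i,\beta_i\in\C$.

We first compute $\nu_i$. The group $SU(2)$ acts on $\R^3$ by rotations and commutes with $\xi_i\mapsto\eta_i$, so we may take $\xi_i=(\sqrt r,0)^T$. Then $u_i$ has coordinates $(0,0,r/2)$, and
\[
\sigma_i=r\alpha_i(x_1+\sqrt{-1}\,x_2)+r\beta_i(x_1-\sqrt{-1}\,x_2).
\]
Thus $\sigma_i\wedge\bar\sigma_i=2\sqrt{-1}\,r^2(|\beta_i|^2-|\alpha_i|^2)\,x_1\wedge x_2$. It follows that
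\begin{equation}\label{eq:nu}
\nu_i=c\,|\xi_i|^2(|\beta_i|^2-|\alpha_i|^2),
\end{equation}
where $c>0$ depends only on the coordinates chosen at $v$.

For a family $\theta=(\theta_i)$ of complex numbers, put $(\partial\theta)_{ij}=\theta_ib_{ij}-\theta_jb_{ji}$. Expanding the square and using \eqref{eq:frame}, we get
\begin{equation}\label{eq:norm}
\begin{aligned}
\|\partial\theta\|^2:=\sum_{i<j}|(\partial\theta)_{ij}|^2
&=\sum_{i,j}|\theta_i|^2|b_{ij}|^2-\sum_{i,j}\theta_i\bar\theta_jb_{ij}^2\\
&=\rho\sum_i|\theta_i|^2|\xi_i|^2-\Big\|\sum_i\theta_i\eta_i\xi_i^*\Big\|^2,
\end{aligned}
\end{equation}
where $\|B\|^2=\tr BB^*$ for a matrix $B$. The last term has the same value for $\theta=\beta$ and for $\theta=\bar\alpha$. Indeed, $\sum\sigma_i=0$ says that $\sum\beta_i\eta_i\xi_i^*$ is the negative of the adjoint of $\sum\bar\alpha_i\eta_i\xi_i^*$. So \eqref{eq:nu} and \eqref{eq:norm} give
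\begin{equation}\label{eq:diff}
\frac{\rho}{c}\sum_i\nu_i=\|\partial\beta\|^2-\|\partial\bar\alpha\|^2.
\end{equation}

Next, $\sigma_i(u_j)=\xi_j^*\sigma_i\xi_j=\alpha_ia_{ij}\bar b_{ij}+\beta_i\bar a_{ij}b_{ij}$. Therefore
\begin{equation}\label{eq:split}
\frac{m_{ij}}{a_{ij}}=\overline{(\partial\bar\alpha)_{ij}}+\frac{\bar a_{ij}}{a_{ij}}(\partial\beta)_{ij}.
\end{equation}
By \eqref{eq:rows}, the part of $d\log\Theta_\sigma$ belonging to $v$ is $\sum_{i<j}m_{ij}\,d\log a_{ij}$. When each $\xi_i$ moves with velocity $\theta_i\eta_i$, the derivative of $a_{ij}$ is $-(\partial\theta)_{ij}$. Taking $\theta=\bar\alpha$ and using $\sigma\in H_p$, we obtain
\[
\sum_{i<j}\frac{m_{ij}}{a_{ij}}(\partial\bar\alpha)_{ij}=0.
\]
So the left side of \eqref{eq:split}, as a vector indexed by the pairs $i<j$, is orthogonal to the first term on the right. Since $|\bar a_{ij}/a_{ij}|=1$, the Pythagorean theorem and \eqref{eq:diff} give
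\[
\frac{\rho}{c}\sum_i\nu_i=\sum_{i<j}\frac{|m_{ij}|^2}{|a_{ij}|^2}.
\]
Both claims follow.
\end{proof}

Combining this with \eqref{eq:cancel}, we have the following.

\begin{prop}\label{prop:radial}
Every radial configuration is nondegenerate.\qed
\end{prop}

We will use twice the following remark. A nonempty Zariski open subset of $(\C^*)^n$ contains, for every sufficiently large $k$, a point whose coordinates are $k$-th roots of unity. This is because a nonzero polynomial of degree less than $k$ cannot vanish at all such points.

\begin{prop}\label{prop:torsion}
There is a nondegenerate configuration $p$ with $\Theta_\sigma(p)^k=1$ for all $\sigma\in\cS$ in each of the following cases.
\begin{enumerate}
\item $k$ is sufficiently large, and either $k$ is even or $\Gamma$ is rigid.
\item $k$ is a multiple of $6$, and every vertex is 3-valent, or is 4-valent and not planar.
\end{enumerate}
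\end{prop}
\begin{proof}
Extend a basis of $\cS_0$ to a basis of $\cS$ by $\sigma^1,\dots,\sigma^n$. The map $(\Theta_{\sigma^1},\dots,\Theta_{\sigma^n})$ to $(\C^*)^n$ is a submersion on the set of nondegenerate configurations. This set is nonempty by Proposition \ref{prop:radial}, so its image contains a nonempty Zariski open set. Since $\Theta_\sigma=\pm1$ on $\cS_0$, the above remark proves (1).

For (2), choose coordinates at each 4-valent vertex in which the four vectors are the vertices of a regular tetrahedron. The radial configuration then has cross-ratio $\lambda=\exp(\pm\pi\sqrt{-1}/3)$ at that vertex. By \eqref{eq:rows}, the vertex contributes to $\Theta_\sigma$ a monomial in $\lambda$ and $1-\lambda$, up to sign. Both numbers are sixth roots of unity. A 3-valent vertex contributes only a sign.
\end{proof}

Theorem \ref{thm:1} follows from Proposition \ref{prop:torsion}(1) and Lemmas \ref{lem:flex} and \ref{lem:prelog}.

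\section{Equations for the smoothing}\label{sec:eq}
Let $A$ be the coordinate ring of the space of configurations, and take a variable $Y_e$ for each $e\in E$. For $i=(v,e)$ and $\bi=(v',e)$ put
\[
\gamma_i\colon\PP^1_{v'}\to\PP^1_v,\qquad\gamma_i(z)=p_i+\frac{Y_e}{z-p_{\bi}}.
\]
Its inverse is $\gamma_{\bi}$.

A \emph{path} is a sequence $P=(i_1,\dots,i_r)$, $r\ge1$, of flags on bounded edges such that $i_{n+1}$ is at the vertex of $\bi_n$ and is different from $\bi_n$. Put $\gamma_P=\gamma_{i_1}\circ\dots\circ\gamma_{i_r}$, and let $Y^P$ be the product of the variables of the edges traversed, with multiplicity. Whenever $P$ is given, $j$ will run over the flags other than $i_1$ at its initial vertex, and $j'$ over the flags other than $\bi_r$ at its final vertex. Define
\[
R(P,j,j')=\frac{p_j-\gamma_P(p_{j'})}{p_j-\gamma_P(\infty)}.
\]
By induction on $r$, both $\gamma_P(p_{j'})$ and $\gamma_P(\infty)$ lie in $p_{i_1}+(Y)A[[Y]]$, and their difference is divisible by $Y^P$. Hence
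\begin{equation}\label{eq:R}
R(P,j,j')\in1+Y^PA[[Y]].
\end{equation}
So for $\sigma\in\cZ$ we can define
\[
U_\sigma=\prod_P\prod_{j,j'}R(P,j,j')^{\sigma_j(u_{j'})}\in1+(Y)A[[Y]].
\]
This is multiplicative in $\sigma$. It converges when $p$ is an $R$-valued point of $\operatorname{Spec}A$ and the $Y_e\in K$ have positive valuations.

\begin{prop}\label{prop:eq}
The curve $k\Gamma$ is smoothable if and only if there are an $R$-valued point $p$ of $\operatorname{Spec}A$ and $Y_e\in K$ with $\val Y_e=\ell_e/k$ such that
\[
\big(\Psi_\sigma(p,Y)\,U_\sigma(p,Y)\big)^k=1\qquad\text{for all }\sigma\in\cZ.
\]
\end{prop}
\begin{proof}
It suffices to treat $k=1$. Given $p$ and $Y$, let $X_v$ be the complement in $\PP^{1,\mathrm{an}}_v$ of the closed discs $|z-p_i|\le|Y_e|$, where $i=(v,e)$ and $e\in E$. Glue these spaces by the maps $\gamma_i$ along the annuli $|Y_e|<|z-p_i|<1$. The result is the analytification of a smooth projective curve $C$. We mark the points $p_i$ of the unbounded edges. The skeleton of $C$ is then $\Gamma$.

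For a path $P$ starting at $v$ put
\[
G_P(z)=\prod_{j'}\left(\frac{z-\gamma_P(p_{j'})}{z-\gamma_P(\infty)}\right)^{u_{j'}},
\qquad
x_v=\prod_{i\text{ at }v}(z-p_i)^{u_i}\prod_{P\text{ from }v}G_P.
\]
Outside the removed disc around $p_{i_1}$, the coordinates of $G_P$ differ from $1$ by at most $|Y^P|/|z-p_{i_1}|<1$. So the product converges on $X_v$. The map $x_v$ has zeros and poles only at the marked points, and $\val x_v$ has slope $u_i$ along the flag $i$.

Let $F_i$ be obtained from $x_v$ by omitting $(z-p_i)^{u_i}$ and the factors $G_P$ with $i_1=i$. It is invertible on the disc $|z-p_i|<1$. We claim that
\[
\prod_{P:\,i_1=i}G_P=\frac{F_{\bi}\circ\gamma_{\bi}}{F_{\bi}(p_{\bi})}.
\]
Indeed, the path $(i)$ corresponds to the factor $\prod_{j'\ne\bi}(z-p_{j'})^{u_{j'}}$ of $F_{\bi}$, and a longer path $(i,P')$ corresponds to the factor $G_{P'}$. Corresponding factors on the two sides have the same divisor, and both take the value $1$ at $\infty=\gamma_i(p_{\bi})$.

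Applying the claim to $i$ and to $\bi$, we find that on the annulus of $e$
\[
x_v/x_{v'}=Y_e^{u_i}\,F_i(p_i)/F_{\bi}(p_{\bi}).
\]
This is constant. Thus the maps $x_v$ can be multiplied by constants so that they glue if and only if this cochain pairs trivially with $\cZ$. The pairing with $\sigma$ is
\[
\prod_eY_e^{w_e(\sigma)}\prod_iF_i(p_i)^{\sigma_i}=\Psi_\sigma(p,Y)\,U_\sigma(p,Y).
\]
When it is always $1$, we obtain a meromorphic, hence algebraic, map on $C$. After a translation in the torus, it smooths $\Gamma$.

Conversely, let $(C,x)$ be a smoothing. We may assume $g\ge1$. Write $C^{\mathrm{an}}=\Omega/G$ with a Schottky group $G$, see \cite{GP}. The universal cover of $\Gamma$ is a tree in $\Omega$ on which $G$ acts freely. At each vertex $v$ of this tree choose a coordinate $z_v$ on $\PP^1$ whose Gauss point is $v$ and whose pole does not lie in the direction of an edge at $v$. We make these choices $G$-equivariantly.

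For a flag $i$ from $v$ to $v'$, let $p_i$ be the value of $z_v$ at the pole of $z_{v'}$. For an unbounded edge, let $p_i$ be the value at the marked point. The function $(z_v-p_i)(z_{v'}-p_{\bi})$ has no zero or pole, so it is a constant $Y_e$, and $\val Y_e=\ell_e$. This presents $C$ as above.

On the universal cover the maps $x_v$ glue, after multiplication by constants, to a map $\tilde x$ on $\Omega$. The coordinates of $x/\tilde x$ are invertible and have slope zero on the tree, so they have constant absolute value. Bounded analytic functions on $\Omega$ are constant \cite{GP}. Hence $x$ is a constant multiple of $x_v$ on each $X_v$, and the equations hold.
\end{proof}

To solve these equations, choose $N$ with all $N\ell_e$ integral and substitute
\begin{equation}\label{eq:subst}
Y_e=y_es^{N\ell_e},\qquad s=t^{1/(Nk)}.
\end{equation}
By \eqref{eq:parts} we have $\Psi_\sigma(p,Y)=\Psi_\sigma(p,y)$. So $k\Gamma$ is smoothable if, for some character $\zeta$ of $\cZ$ with $\zeta^k=1$, the system
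\begin{equation}\label{eq:system}
\Psi_\sigma(p,y)\,U_\sigma=\zeta(\sigma)
\end{equation}
has a solution over $R$ with all $y_e$ invertible. It is enough to let $\sigma$ run over a basis of $\cZ$. Note that $U_\sigma\equiv1$ modulo $s$.

\section{Rigid tropical curves and smoothability}\label{sec:rigid}
\subsection{Smoothing of rigid curves}
\begin{prop}\label{prop:rigid}
Let $\Gamma$ be rigid, and let $p$ be a nondegenerate configuration with $\Theta_\sigma(p)^k=1$ for all $\sigma\in\cS$. Then $k\Gamma$ is smoothable.
\end{prop}
\begin{proof}
Since $\cS$ is a direct summand of $\cZ$, the character $\sigma\mapsto\Theta_\sigma(p)$ of $\cS$ extends to a character $\zeta$ of $\cZ$ with $\zeta^k=1$. As in the proof of Lemma \ref{lem:prelog}, there is $y$ with $\Psi_\sigma(p,y)=\zeta(\sigma)$ for all $\sigma$. This solves \eqref{eq:system} modulo $s$.

Suppose that $d\log\Psi_\sigma$ vanishes at $(p,y)$ for some $\sigma\in\cZ\otimes\C$. Its $y$-components give $w_e(\sigma)=0$, and then its $p$-components give $\sigma\in H_p=\cS_0\otimes\C=0$. So the $3g$ equations have independent differentials, and Hensel's lemma gives a solution over $\C[[s]]$.
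\end{proof}

Together with Proposition \ref{prop:torsion}, this proves Theorem \ref{thm:2}.

\begin{rem}\label{rem:sharp}
The first example in \cite[Section 6.1]{N2} is a curve of genus one with a planar loop through a non-planar 4-valent vertex. It has $\cS_0=0$, but it has no pre-log curve. So one cannot always take $k=1$.

Also, take a non-planar quadrilateral in $\R^3\times\{0\}\subset\R^4$ and balance it by one unbounded edge at each vertex. Split one of these edges, at a point in its interior, into two edges leaving the hyperplane. The lines attached to consecutive vertices are not coplanar, so this curve has no deformation with fixed ends. But no rescaling of it is smoothable, because it violates Speyer's condition \cite{S}.
\end{rem}

\subsection{Examples}
Let $G$ be a connected simple graph whose vertices have valence at least three. Choose points $h(v)\in\Z^3$ and positive integers $c_e$. Give the edge $e$ from $v$ to $v'$ the vector $c_e(h(v')-h(v))$, and attach to each vertex $v$ one unbounded edge, whose vector $n_v$ is determined by the balancing condition.

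\begin{cor}\label{cor:graphs}
If $(h,c)$ lies outside a certain proper algebraic subset, this is a tropical curve $\Gamma$ such that $k\Gamma$ is smoothable for all sufficiently large $k$.
\end{cor}
\begin{proof}
For general $(h,c)$ the directions at each vertex are distinct and span $\R^3$. By Lemma \ref{lem:flex}, a flex then moves each vertex $v$ by a multiple of $n_v$. These multiples vanish if
\[
\det(n_v,n_{v'},h(v')-h(v))\ne0
\]
for all adjacent $v,v'$. This determinant is a nonzero polynomial in $(h,c)$. To see it, choose a path $v_0,v,v',v_1$ with four distinct vertices, set $c_e=1$ on it and $c_e=0$ elsewhere, and take the four points non-coplanar. So $\Gamma$ is rigid for general $(h,c)$.
\end{proof}

For the complete graph on $n$ vertices, we obtain curves of genus $\binom{n-1}2$ with only $n$ unbounded edges. Their loops impose $3\binom{n-1}2$ conditions on $\binom n2$ edge lengths.

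The next example proves Theorem \ref{thm:4}.

\begin{example}
Let $a_1=(1,0,0)$, $a_2=(0,1,0)$, $a_3=(-1,-1,0)$ and $\epsilon=(0,0,1)$. Take the five vertices
\[
o=0,\qquad v=\epsilon,\qquad b_n=na_n\quad(n=1,2,3).
\]
Join $o$ to $b_n$ by an edge with vector $a_n$, and $v$ to $b_n$ by an edge with vector $u_n=na_n-\epsilon$. Attach unbounded edges with vector $(n+1)a_n-\epsilon$ at $b_n$ and $u_4=(2,1,3)$ at $v$. This is an embedded tropical curve $\Gamma$ of genus two with all weights one. Its only higher valent vertex is $v$.

The arc from $v$ through $b_n$ to $o$ spans the plane $\langle a_n,\epsilon\rangle$. Hence $\cS$ is generated by the stress $\sigma$ whose value on this arc is $\sigma_n=\det(a_n,\cdot\,,\epsilon)$. At $v$ we find
\[
m_{12}=m_{34}=1,\qquad m_{23}=m_{14}=1,\qquad m_{13}=m_{24}=-2.
\]
So $\cS_0=0$, and $\Theta_\sigma=\pm\lambda(1-\lambda)$ for a cross-ratio $\lambda$ of the four points at $v$. For either sign, the equation $\Theta_\sigma=1$ has two simple roots, different from $0$ and $1$. By Lemma \ref{lem:prelog} they give pre-log curves with no obstruction, and $\Gamma$ is smoothable by Proposition \ref{prop:rigid}.

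Now suppose that $\Gamma$ is a limit of 3-valent curves of genus two without contracted edges. Such a curve is obtained by replacing $v$ with an edge $e$ which separates two of the first three flags, say $i$ and $j$, from the others. The cycle $\sigma$ extends over $e$, and
\[
w_e(\sigma)=(\sigma_i+\sigma_j)(u_i+u_j)=m_{ij}\ne0,
\]
while $w_{e'}(\sigma)=0$ on all the other edges. Then \eqref{eq:parts} gives $\ell_e=0$, a contradiction.\qed
\end{example}

\section{Well-spacedness for curves of arbitrary genus}\label{sec:ws}
\subsection{Skew curves}
\begin{defn}
A bounded edge is \emph{skew} if the vectors at its two ends together span $\R^3$. The curve $\Gamma$ is \emph{skew} if the following conditions hold.
\begin{enumerate}
\item Every flex is given by displacements $d_v$ of the vertices. We then define $\tau\in\R^E$ by $d_{v'}-d_v=\tau_eu_i$, where $i=(v,e)$ and $\bi=(v',e)$.
\item Every \emph{movable} edge, that is, every edge with $\tau_e\ne0$ for some flex, is skew.
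\end{enumerate}
\end{defn}

By Lemma \ref{lem:flex}, (1) is automatic if all planar vertices are 3-valent. In the rest of the paper we assume that $\Gamma$ is skew.

A flex is determined by $\tau$. Indeed, if $\tau=0$, then $d_v$ is a constant vector parallel to all the unbounded edges. If it were nonzero, the maximum principle would put $\Gamma$ in a line, which is impossible. So we identify $\cS_0\otimes\R$ with a rational subspace $T\subset\R^E$, and put
\[
Q=(\ell+T)\cap\R_{\ge0}^E.
\]
A rational point of $Q$ with positive coordinates is a tropical curve of the same type as $\Gamma$, with its unbounded edges on the same lines.

\begin{defn}
Let $\ell\in\R^E_{>0}$. For $0\ne\tau\in T$, let $E(\tau)$ be the set of edges at which $\ell_e$ is minimal among those with $\tau_e\ne0$. We say that $\ell$ is \emph{well-spaced} if $E(\tau)$ always has at least two elements. We say that $\ell$ is \emph{centered} if $\tau$ always takes both signs on $E(\tau)$.
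\end{defn}

\begin{lem}
If $Q$ is bounded, it contains exactly one centered point. This point is rational, and it is the center described in the introduction.
\end{lem}
\begin{proof}
By compactness, there is a point of $Q$ whose coordinates, arranged in increasing order, form a lexicographically maximal sequence. These coordinates are positive, because those of $\Gamma$ are. If some $\tau$ were positive on all of $E(\tau)$, a small move in the direction $\tau$ would increase the sequence. So the point is centered.

Let $\ell\ne\ell'$ both be centered and put $\tau=\ell'-\ell$. Since $\ell$ is centered, the minimum of $\ell'$ on the support of $\tau$ is smaller than that of $\ell$. By symmetry it is also larger, which is absurd.

Finally, being centered depends only on the equalities and inequalities among the coordinates. So the centered point is cut out by rational linear equations and inequalities, and is rational.
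\end{proof}

\subsection{The leading term of the obstruction}
For a bounded edge $e$ with flags $i,\bi$ put
\[
D_e(p)=-\det\Big(\sum_{j\ne i}\frac{u_j}{p_j-p_i},\ \sum_{j'\ne\bi}\frac{u_{j'}}{p_{j'}-p_{\bi}},\ u_i\Big),
\]
where $j$ and $j'$ run over flags at the two ends. This is unchanged when $i$ and $\bi$ are exchanged. As $p$ varies, the first sum spans the same space as the vectors at its vertex, and so does the second. Therefore $D_e$ is not identically zero if $e$ is skew. At a 3-valent vertex, the sum is never a multiple of $u_i$. So $D_e$ vanishes nowhere if $e$ is skew and both its ends are 3-valent.

\begin{lem}\label{lem:lead}
Let $\sigma\in\cS_0$ correspond to $\tau\in T$. Then
\[
\log U_\sigma=\sum_e\tau_eD_e(p)Y_e+\cdots,
\]
where every omitted monomial has degree at least two and is divisible by some $Y_e$ with $\tau_e\ne0$.
\end{lem}
\begin{proof}
The number $R(P,j,j')$ is the cross-ratio of the pairs $(p_j,\infty)$ and $(\gamma_P(p_{j'}),\gamma_P(\infty))$. So it is unchanged if we reverse $P$ and exchange $j$ and $j'$. If $v$ and $v'$ denote the initial and the final vertex of $P$, then \eqref{eq:m} gives
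\[
\log U_\sigma=\frac12\sum_P\sum_{j,j'}\det(u_j,u_{j'},d_{v'}-d_v)\log R(P,j,j').
\]
A path on which $\tau$ vanishes has $d_{v'}=d_v$ and contributes nothing. For $P=(i)$ we have $d_{v'}-d_v=\tau_eu_i$ and
\[
R(P,j,j')=1-\frac{Y_e}{(p_j-p_i)(p_{j'}-p_{\bi})}.
\]
The lemma follows from this and \eqref{eq:R}.
\end{proof}

Let $L_1<L_2<\cdots$ be the distinct edge lengths, and let $E_n$ be the set of movable edges of length $L_n$. Let $T_n\subset T$ be the subspace of vectors vanishing on $E_1,\dots,E_{n-1}$. Choose a basis of $\cZ$ adapted to the chain of saturated sublattices
\[
\cZ\supset\cS\supset\cS_0=\cS_0\cap T_1\supset\cS_0\cap T_2\supset\cdots.
\]
We say that a basis element in $T_n\setminus T_{n+1}$ has \emph{level} $n$.

Take a character $\zeta$ which agrees with the signs $\Theta_\sigma$ on $\cS_0$. For a basis element of level $n$, equation \eqref{eq:system} is equivalent to $s^{-NL_n}\log U_\sigma=0$. By Lemma \ref{lem:lead} and \eqref{eq:subst}, this is a power series in $s$. Written in this way, the system reduces modulo $s$ to
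\begin{align}
\Psi_\sigma(p,y)&=\zeta(\sigma)&&\text{for basis elements }\sigma\notin\cS_0,\label{eq:I}\\
g^n_\tau:=\sum_{e\in E_n}\tau_eD_e(p)y_e&=0&&\text{for basis elements $\tau$ of level $n$.}\label{eq:II}
\end{align}

\begin{lem}\label{lem:jac}
Suppose that $p$ is nondegenerate and that $D_e(p)y_e$ is real and positive for every movable edge. Then the $3g$ functions on the left sides of \eqref{eq:I} and \eqref{eq:II} have independent differentials at $(p,y)$.
\end{lem}
\begin{proof}
Consider a relation
\[
d\log\Psi_\sigma+\sum_ndg^n_{\tau^n}=0.
\]
Here $\sigma$ is a complex combination of the basis elements outside $\cS_0$, and $\tau^n$ is a complex combination of those of level $n$. Suppose that some $\tau^n$ is nonzero, and take the largest such $n$. Evaluate the relation on the vector $\sum_e\bar\tau^n_e\,y_e\,\partial/\partial y_e$. The first term gives zero by \eqref{eq:parts}. The lower levels give zero because $\tau^n\in T_n\otimes\C$. We are left with
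\[
\sum_{e\in E_n}|\tau^n_e|^2D_e(p)y_e=0.
\]
Thus $\tau^n\in T_{n+1}\otimes\C$, so $\tau^n=0$, a contradiction.

Hence $d\log\Psi_\sigma=0$. As in Proposition \ref{prop:rigid}, this gives $\sigma\in H_p=\cS_0\otimes\C$, and so $\sigma=0$.
\end{proof}

\begin{lem}\label{lem:min}
Suppose that $\ell$ is centered, and let positive numbers $c_e$ be given for the movable edges. Then there is $\theta\in T$ such that
\[
\sum_{e\in E_n}\tau_ec_e\exp\theta_e=0\qquad\text{for all $n$ and all $\tau\in T_n$.}
\]
\end{lem}
\begin{proof}
Suppose that $\theta$ satisfies the conditions of the levels below $n$. They are unaffected if we add an element of $T_n$ to $\theta$. The convex function $\sum_{e\in E_n}c_e\exp\theta'_e$ of $\theta'\in(\theta+T_n)/T_{n+1}$ is proper, because every nonzero class in $T_n/T_{n+1}$ has a positive coordinate in $E_n$. At its minimum the conditions of level $n$ hold.
\end{proof}

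\subsection{Smoothability of centered and well-spaced curves}
\begin{proof}[Proof of Theorem \ref{thm:3}(1)]
By Proposition \ref{prop:radial}, a general configuration $p$ is nondegenerate and has $D_e(p)\ne0$ for all movable edges. By Lemma \ref{lem:min}, there is a solution $y$ of \eqref{eq:II} with $D_e(p)y_e>0$ on these edges.

Let $V$ be the set of solutions $(p,y)$ of \eqref{eq:II} at which the $3g$ differentials of Lemma \ref{lem:jac} are independent. It is a nonempty smooth variety, and the functions $\Psi_\sigma$ in \eqref{eq:I} define a submersion from $V$ to a torus. So for every large $k$ there is a point of $V$ where all these functions are $k$-th roots of unity. Define $\zeta(\sigma)=\Psi_\sigma(p,y)$ at this point. If $k$ is even, then $\zeta^k=1$. Hensel's lemma lifts the point to a solution of \eqref{eq:system}, so $k\Gamma$ is smoothable.

Now let $\Gamma$ be 3-valent. Then $\cS=\cS_0$, and every configuration is nondegenerate. Take $p$ real. Since $|\Theta_\sigma(p)|=1$ on $\cS$, there is $y^0\in\R_{>0}^E$ with
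\begin{equation}\label{eq:y0}
\Psi_\sigma(p,y^0)=\pm1\qquad\text{for all }\sigma\in\cZ.
\end{equation}
Apply Lemma \ref{lem:min} with $c_e=|D_e(p)|y^0_e$. Put $y_e=\pm y_e^0\exp\theta_e$, with the signs chosen so that $D_e(p)y_e>0$ on the movable edges. Then \eqref{eq:II} holds, and $\Psi_\sigma(p,y)=\pm1$ by \eqref{eq:parts}. So the same argument applies with a character $\zeta$ satisfying $\zeta^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}(2)]
Suppose that $k\Gamma$ is smoothable, and take $p,Y$ as in Proposition \ref{prop:eq}. For $\sigma\in\cS_0$, the element $U_\sigma(p,Y)$ is a root of unity congruent to $1$ modulo the maximal ideal. Hence $\log U_\sigma=0$. For a movable edge, $D_e(p)$ is a unit of $R$. If $E(\tau)$ consisted of a single edge, the series in Lemma \ref{lem:lead} would have a unique term of least valuation and could not vanish. Every vector in $T$ has the same support as some integral vector in $T$, so $\Gamma$ is well-spaced.

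Conversely, let $\ell$ be an isolated well-spaced point of $Q$. Fix a real $p$ and $y^0$ as in \eqref{eq:y0}, and put $\zeta(\sigma)=\Psi_\sigma(p,y^0)$. Consider two subvarieties of $(\C^*)^E$. The first is the locus $\Lambda$ defined by the $\dim T$ independent linear equations \eqref{eq:II}. The second is the translated subtorus $W=y^0\exp(T\otimes\C)$. It has dimension $\dim T$, and \eqref{eq:I} holds on it by \eqref{eq:parts}.

Give $\C$ the trivial valuation. Then $\Trop W=T$. The linear forms vanishing on a linear space form a tropical basis \cite[Section 4.1]{MS}, and the equations of different levels involve disjoint sets of variables. So $\theta\in\Trop\Lambda$ if and only if, for every $0\ne\tau\in T$, the minimum of $\theta$ on $E(\tau)$ is attained at least twice. This says exactly that $\ell+\varepsilon\theta$ is well-spaced for small $\varepsilon>0$. By hypothesis, therefore,
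\[
\Trop\Lambda\cap\Trop W=\{0\}.
\]
By \cite[Theorem 1.1]{OP}, a point at which two tropicalizations meet in the expected dimension belongs to the tropicalization of the intersection. Hence $\Lambda\cap W$ is nonempty. It is finite, because its tropicalization is a point.

Take $y^*\in\Lambda\cap W$. The equations \eqref{eq:I} have independent differentials in $y$, since $\cS=\cS_0$. Complete them to a set of $|E|-\dim T$ equations defining $W$ near $y^*$, and add the new equations to the system \eqref{eq:system}, written as above. With $p$ fixed, we now have $|E|$ equations in $\C[[y-y^*,s]]$ which have an isolated zero modulo $s$. The quotient ring is finite over $\C[[s]]$ and has dimension at least one. So the equations have a solution over a finite extension of $\C[[s]]$, and $2\Gamma$ is smoothable.
\end{proof}

\subsection{An example}
The following curve has no planar loop, but its smoothability depends on its edge lengths.

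\begin{example}
Let $0<c<7/3$ be rational. Take the four vertices $cq$, where $q=(\pm1,\pm1,\pm1)$ has an even number of minus signs. Take also the six vertices $cm$, where $m$ is one of $(\pm3,0,0)$, $(0,\pm3,0)$, $(0,0,\pm3)$. Join $cq$ to $cm$ by an edge with vector $m-q$ whenever $q\cdot m=3$, and attach an edge with vector $4m/3$ at each $cm$. Five of the latter edges are unbounded. The sixth, with vector $(4,0,0)$, ends at the vertex $(7,0,0)$, where it splits into unbounded edges with vectors $(2,1,-1)$ and $(2,-1,1)$.

We obtain a 3-valent tropical curve $\Gamma_c$ of genus three. The edges at $cq$ span the plane $q^\perp$, which does not contain the adjacent vectors $m$. Also, $(2,1,-1)$ is not in the plane of the vertex $(3c,0,0)$. So all bounded edges are skew.

A flex fixes $(7,0,0)$ and moves each $cm$ by a multiple $a_mm$. Since $m-q$ is orthogonal to $q$, the displacement $d$ of an adjacent vertex $cq$ satisfies $q\cdot d=3a_m$. So all $a_m$ are equal to one number $a$, and then $d=aq$. Thus $T$ is one dimensional, and $Q$ is the interval $0\le c\le7/3$.

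Twelve edges have length $c$, and the last one has length $(7-3c)/4$. The center is $c=1$, so $2\Gamma_1$ is smoothable. For $c>1$ the last edge is the unique shortest one, and no $k\Gamma_c$ is smoothable.\qed
\end{example}

\end{document}
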